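\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,url}
\usepackage{hyperref}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}
\title{Minimal regular covers of abstract polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every abstract polytope is covered by a regular one. When its monodromy group is a string C-group, it has a unique minimal regular cover. Cunningham and Pellicer asked whether uniqueness can occur in any other case. We show that it cannot: every other polytope has $2^{\aleph_0}$ minimal regular covers, and each countable group embeds in the automorphism group of one of them. If such a polytope is finite, then infinitely many of its minimal regular covers are finite. We also exhibit a convex $4$-polytope to which this applies. The proofs rest on the maps that delete generators of a right-angled Coxeter group. We combine the associated Brunnian subgroup with small cancellation theory in the general case, and use finite quotients on which the deletions survive in the finite case.
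\end{abstract}

\maketitle

\section{Introduction}

Regular polytopes are the best understood abstract polytopes, because they can be identified with their automorphism groups, the string C-groups~\cite{ARP}. Every polytope is a quotient of a regular one~\cite{Hartley}. A standard way to study a polytope $\PP$ with few symmetries is therefore to look for a regular polytope that covers $\PP$ and is as close to it as possible. A regular polytope covering $\PP$ is a \emph{minimal regular cover} if it covers no other regular polytope that covers $\PP$.

There is an obvious candidate. The \emph{monodromy group} $\Mon(\PP)$ is the permutation group on the flags of $\PP$ generated by the $i$-adjacency involutions. It is a string group generated by involutions, or \emph{sggi}, and it is a quotient of the group of every regular cover of $\PP$. If it is a string C-group, it thus defines the unique minimal regular cover. Monson, Pellicer and Williams proved that this always happens in rank three~\cite{Mixing}. They also constructed a finite $4$-polytope, the tomotope, whose monodromy group is not a string C-group and which has infinitely many minimal regular covers~\cite{Tomotope}. Later, Monson and Schulte showed that each finite polytope has at least one finite regular cover~\cite{MS}.

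What lies between these two behaviours was left open. In \cite[Problem~5]{CP}, Cunningham and Pellicer ask for a polytope that has a unique minimal regular cover although its monodromy group is not a string C-group, or for a proof that none exists. In \cite[Problem~6]{CP}, they ask more generally for the minimal string C-groups covering a given sggi. In this paper we solve the first problem, in every rank and for finite and infinite polytopes alike. For the second, we show that the answer is as complicated as it could be whenever it is not trivial.

Our starting point is an idea of Piedade and Tranchida~\cite{PT}, who used it to build two-orbit hypertopes. Let $W=\langle r_0,\dots,r_{n-1}\rangle$ be the right-angled Coxeter group $[\infty,\dots,\infty]$, with $n\geq3$. Its \emph{Brunnian subgroup} $\Br$ is the intersection of the kernels of the $n$ maps that delete one generator. They observe that $\Br$ contains no non-trivial product of three elements of proper standard parabolic subgroups. One can therefore factor out arbitrary subgroups of $\Br$, for instance those produced by Dehn filling, and still obtain polytopes.

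Write $\Mon(\PP)=W/K$. Subgroups of $K\cap\Br$ give many regular covers of $\PP$, but all of these cover the one given by $K\cap\Br$ itself, so they cannot tell minimal covers apart. We have to leave the Brunnian subgroup while keeping its avoidance property. We do so with small cancellation relators that are not Brunnian, but that are made of many copies of a block, such as a Brunnian element, which cannot occur inside a product of parabolic elements. This gives the following statement.

\begin{thmalpha}[Theorem~\ref{thm:filling}]\label{thm:A}
Let $K\trianglelefteq W$, let $1\neq k\in K$, and let $S$ be a non-trivial two-generator group. There is a normal subgroup $N$ of $W$, contained in $K$, such that $W/N$ is a string C-group and $K/N$ contains a copy of $S$ whose normal closure in $W/N$ contains $kN$.
\end{thmalpha}

Our main result is stated for an arbitrary sggi $M$. A \emph{minimal cover} of $M$ is a string C-group that is minimal among those covering $M$. We give the proof at once, since it shows how the later sections fit together.

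\begin{thmalpha}\label{thm:main}
Let $M$ be an sggi of rank $n\geq3$ that is not a string C-group.
\begin{enumerate}
\item Every countable group embeds in some minimal cover of $M$. There are $2^{\aleph_0}$ minimal covers of $M$ that are pairwise non-isomorphic as abstract groups.
\item If $M$ is finite, then it has infinitely many finite minimal covers.
\end{enumerate}
In particular, a polytope $\PP$ has a unique minimal regular cover if and only if $\Mon(\PP)$ is a string C-group. For finite $\PP$, this remains true if only finite covers are allowed.
\end{thmalpha}

\begin{proof}
Write $M=W/K$. By Lemma~\ref{lem:obstruction}, there is an element $k\in K$ that is non-trivial in every string C-group covering $M$. A given countable group embeds in a two-generator simple group $S$ by Theorem~\ref{thm:simple}. Let $N$ be given by Theorem~\ref{thm:A}. By Lemma~\ref{lem:zorn}, the group $W/N$ covers a minimal cover $W/N'$ of $M$. The copy of $S$ cannot die in $W/N'$, since $k$ would die with it. Being simple, it embeds in $W/N'$.

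There are $2^{\aleph_0}$ two-generator groups up to isomorphism, and a countable group contains only countably many of them. This completes the proof of (1). Part (2) is Theorem~\ref{thm:finite}. The last assertions follow from the dictionary of Section~\ref{sec:polytopes}, polytopes of rank at most two being regular.
\end{proof}

Theorem~\ref{thm:main} also applies to the mix of two string C-groups. Thus two regular $n$-polytopes have a unique minimal common regular cover exactly when their mix is polytopal. We finally show that convexity does not restore uniqueness.

\begin{thmalpha}[Theorem~\ref{thm:convex}]\label{thm:C}
There is a convex $4$-polytope whose monodromy group is not a string C-group. It has infinitely many finite minimal regular covers and $2^{\aleph_0}$ infinite ones.
\end{thmalpha}

Note that we do not list all finite minimal covers of a finite sggi, and that our covers are very large. The problem of finding a regular cover with the fewest flags is not addressed here.

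\subsection{Structure of the Paper}

Section~\ref{sec:background} recalls what we need about string C-groups, amalgamated products and permutation groups. In Section~\ref{sec:covers}, we prove two general lemmas on minimal covers and introduce the deletion maps. Section~\ref{sec:brunnian} contains the proof of Theorem~\ref{thm:A}. The finite minimal covers are built in Section~\ref{sec:finite}, and the convex example in Section~\ref{sec:convex}.

\section{Background}\label{sec:background}

\subsection{Polytopes and string C-groups}\label{sec:polytopes}

We refer to \cite{ARP} for abstract polytopes. Fix $n\geq3$, put $I=\{0,\dots,n-1\}$, and let
\[
W=\bigl\langle r_0,\dots,r_{n-1}\bigm| r_i^2=1,\ (r_ir_j)^2=1\text{ if }|i-j|\geq2\bigr\rangle .
\]
A word in the $r_i$ is \emph{reduced} if no shorter word represents the same element. By Tits' solution of the word problem, this holds if and only if any two occurrences of the same generator are separated by a generator that does not commute with it.

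An \emph{sggi} of rank $n$ is a quotient $M=W/K$ in which the images $\rho_i$ of the $r_i$ are non-trivial, taken together with these generators. For $J\subseteq I$, write $M_J=\langle\rho_j\mid j\in J\rangle$. The sggi $M$ is a \emph{string C-group} if
\[
M_J\cap M_{J'}=M_{J\cap J'}\qquad\text{for all }J,J'\subseteq I.
\]
The same definitions are used in smaller ranks. The group $W$ and its subgroups $W_J$ satisfy this intersection property. We call $N\trianglelefteq W$ \emph{polytopal} if $W/N$ is a string C-group, and we say that $W/N$ \emph{covers} $W/K$ if $N\leq K$. So $W/N$ is a minimal cover of $W/K$ when $N$ is maximal among the polytopal normal subgroups of $W$ contained in $K$.

The group $W$ acts on the flags of any $n$-polytope $\PP$, with $r_i$ sending a flag $\Phi$ to its $i$-adjacent flag $\Phi^i$. If $K$ is the kernel of this action, then $\Mon(\PP)=W/K$. Isomorphism classes of regular $n$-polytopes correspond bijectively to polytopal normal subgroups $N$, and $W/N$ is then the automorphism group \cite[Section~2E]{ARP}. The regular polytope attached to $N$ covers $\PP$ if and only if $N$ fixes a flag of $\PP$, that is, if and only if $N\leq K$ \cite[Section~3.1]{CP}. Hence the minimal regular covers of $\PP$ correspond to the minimal covers of $\Mon(\PP)$.

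\begin{prop}[{\cite[Proposition~2E16 and Theorem~2E17]{ARP}}]\label{prop:criteria}
Let $G=\langle\rho_0,\dots,\rho_{n-1}\rangle$ be an sggi and let $\Gamma=\langle\rho_0,\dots,\rho_{n-2}\rangle$. Each of the following conditions implies that $G$ is a string C-group.
\begin{enumerate}
\item Both $\Gamma$ and $\langle\rho_1,\dots,\rho_{n-1}\rangle$ are string C-groups, and their intersection is $\langle\rho_1,\dots,\rho_{n-2}\rangle$.
\item The group $\Gamma$ is a string C-group, and $\Gamma\cap\langle\rho_i,\dots,\rho_{n-1}\rangle=\langle\rho_i,\dots,\rho_{n-2}\rangle$ for $1\leq i\leq n-1$.
\item The group $G$ covers a string C-group of rank $n$, and the covering homomorphism is injective on $\Gamma$.
\end{enumerate}
\end{prop}

\subsection{Amalgamated products and small cancellation}\label{sec:amalgams}

We follow \cite[Sections~IV.2 and~V.11]{LS}. Let $G=P\ast_CB$. Each $g\in G\setminus C$ has a \emph{normal form} $g=y_1\cdots y_m$, whose \emph{syllables} $y_i$ lie alternately in $P\setminus C$ and $B\setminus C$. Conversely, no such product lies in $C$. The \emph{length} $|g|=m$ is well defined, and any other normal form of $g$ has syllables
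\begin{equation}\label{eq:normal-forms}
c_{i-1}^{-1}y_ic_i,\qquad\text{with }c_i\in C\text{ and }c_0=c_m=1.
\end{equation}

Suppose that $m\geq2$. Then $g$ is \emph{cyclically reduced} if $y_1$ and $y_m$ lie in different factors, and \emph{weakly cyclically reduced} if $y_my_1\notin C$. Two conjugate cyclically reduced elements differ by a cyclic permutation of the syllables followed by conjugation by an element of $C$.

Let $e$ be the edge of the Bass--Serre tree of $G$ that corresponds to the coset $C$. A weakly cyclically reduced element $g$ translates along an axis. This axis passes, in the direction of translation, through the consecutive edges $y_1\cdots y_je$ for $1\leq j\leq m-1$.

\begin{thm}[{\cite[Theorem~V.11.2]{LS}}]\label{thm:greendlinger}
Let $R_1,\dots,R_q\in G$ be cyclically reduced, and let $\RR$ be the set of weakly cyclically reduced conjugates of the elements $R_t^{\pm1}$. Let $D\geq1$. Suppose that $|R_t|>6D$ for all $t$, and that no two distinct elements of $\RR$ have normal forms with the same first $D$ syllables. Then every non-trivial element of the normal closure of $\RR$ has a normal form that contains, as consecutive syllables, more than half of a normal form of a cyclically reduced element of $\RR$.
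\end{thm}

In the terminology of \cite{LS}, the hypotheses imply that pieces have length at most $D$, so that $\RR$ satisfies $C'(1/6)$.

\subsection{Two classical facts}

\begin{thm}[\cite{Schupp76,Neumann}]\label{thm:simple}
Every countable group embeds in a two-generator simple group. There are $2^{\aleph_0}$ isomorphism classes of two-generator groups.
\end{thm}

\begin{thm}[{Jordan; see \cite[Theorem~3.3D]{DM}}]\label{thm:jordan}
For every $s$ there is an $m_0$ with the following property. A primitive permutation group of finite degree $m\geq m_0$ that has a non-trivial element moving at most $s$ points contains $\Alt(m)$.
\end{thm}

Permutations act on the right, and $g^h=h^{-1}gh$.

\section{Covers and deletion maps}\label{sec:covers}

We begin with two observations on the set of string C-groups covering a given sggi $M=W/K$.

\begin{lemma}\label{lem:zorn}
Every string C-group that covers $M$ covers a minimal cover of $M$.
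\end{lemma}

\begin{proof}
By Zorn's lemma, it is enough to show that the union $N$ of a non-empty chain of polytopal normal subgroups is polytopal. Clearly $N$ contains no $r_i$. Suppose that $a\in W_J$ and $b\in W_{J'}$ satisfy $a^{-1}b\in N$. Then $a^{-1}b$ lies in some member $N_0$ of the chain, so $a\in W_{J\cap J'}N_0\subseteq W_{J\cap J'}N$.
\end{proof}

In particular, a minimal cover is unique if and only if it is covered by every string C-group that covers $M$. The two natural readings of the word ``unique'' thus agree.

\begin{lemma}\label{lem:obstruction}
If $M$ is not a string C-group, then there is an element $1\neq k\in K$ that lies in no polytopal normal subgroup contained in $K$.
\end{lemma}

\begin{proof}
There are $J,J'\subseteq I$ and elements $a\in W_J$, $b\in W_{J'}$ such that $k:=a^{-1}b\in K$ and $a\notin W_{J\cap J'}K$. If a polytopal $N\leq K$ contained $k$, we would get $a\in W_{J\cap J'}N\subseteq W_{J\cap J'}K$. As the trivial subgroup is polytopal, $k\neq1$.
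\end{proof}

For $J\subseteq I$, the \emph{deletion} $\pi_J\colon W\to W$ fixes $r_j$ for $j\in J$ and sends the other generators to $1$. It is a homomorphism, and
\[
\pi_J\circ\pi_{J'}=\pi_{J\cap J'},\qquad \pi_J(W_{J'})=W_{J\cap J'}.
\]

\begin{definition}[{\cite[Section~4]{PT}}]
The \emph{Brunnian subgroup} of $W$ is $\Br=\bigcap_{J\subsetneq I}\ker\pi_J$.
\end{definition}

We need the following case of the three-factor avoidance property \cite[Proposition~4.3]{PT}, and we include its proof.

\begin{lemma}\label{lem:avoidance}
If $J,J'\subsetneq I$, then $\Br\cap W_JW_{J'}W_J=\{1\}$.
\end{lemma}

\begin{proof}
Since $\Br$ is normal, an element of the intersection is conjugate to some $g=ab\in\Br$ with $a\in W_J$ and $b\in W_{J'}$. From $\pi_J(g)=1$ we get $a=\pi_J(b)^{-1}\in W_{J'}$. Therefore $g=\pi_{J'}(g)=1$.
\end{proof}

\section{Leaving the Brunnian subgroup}\label{sec:brunnian}

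In this section we write $z=r_{n-1}$ and
\[
A=\langle r_0,\dots,r_{n-2}\rangle,\quad V=\langle r_1,\dots,r_{n-1}\rangle,\quad C=\langle r_0,\dots,r_{n-3}\rangle,\quad B=C\times\langle z\rangle .
\]
The presentation of $W$ shows that $W=A\ast_CB$. Our goal is the following theorem.

\begin{thm}\label{thm:filling}
Let $K\trianglelefteq W$, let $1\neq k\in K$, and let $S$ be a non-trivial two-generator group. There is a normal subgroup $N$ of $W$, contained in $K$, such that
\begin{enumerate}
\item $N\cap AV=\{1\}$, and $N$ is polytopal;
\item $K/N$ contains a copy of $S$ whose normal closure in $W/N$ contains $kN$.
\end{enumerate}
\end{thm}

Let us outline the construction, which adapts Schupp's method for embedding groups in quotients of amalgams~\cite{Schupp71}. We work in
\[
G=W\ast S=P\ast_CB,\qquad\text{where }P=A\ast S.
\]
Normal forms in $W$ are also normal forms in $G$. Two relators will express the generators of $S$ through conjugates of a Brunnian element of $K$. A third will express $k$ through conjugates of an element of $S$. Every non-trivial consequence of these relators then contains one of the repeated blocks, and Lemma~\ref{lem:avoidance} will keep it out of $AV$.

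We first need syllables that can serve as markers.

\begin{lemma}\label{lem:markers}
There are involutions $x_1,x_2,\ldots\in A\setminus C$ such that the double cosets $Cx_jC$ are pairwise distinct and $C\cap x_jCx_j=\{1\}$ for all $j$.
\end{lemma}

\begin{proof}
Consider the walk on $\{0,\dots,n-2\}$ that starts at $n-2$ and goes down to $0$ and back, in unit steps, $j$ times. Let $x_j$ be the corresponding word in the generators. It is a palindrome of odd length, so it represents an involution.

Let $c,c'$ be reduced words in $r_0,\dots,r_{n-3}$. We claim that $cx_jc'$ is reduced. Consecutive letters of $x_j$ do not commute, and the first and last letter $r_{n-2}$ of $x_j$ occurs in neither $c$ nor $c'$. So a letter of $x_j$ is separated from any other occurrence of the same generator by a letter that does not commute with it. An occurrence of $r_i$ in $c$ is separated from one in $c'$ by a letter $r_{i+1}$ of $x_j$. This proves the claim.

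Thus $x_j$ is the unique shortest element of $Cx_jC$, and $cx_jc'=x_j$ forces $c=c'=1$. As the $x_j$ have different lengths, the lemma follows.
\end{proof}

Call an element of $G\setminus C$ \emph{$B$-bordered} if its first and last syllables lie in $B$, and \emph{$P$-bordered} if they lie in $P$.

\begin{lemma}\label{lem:bordered}
For every finite set $E\subseteq G\setminus\{1\}$ there is a $w\in W$ such that all elements of $wEw^{-1}$ are $B$-bordered.
\end{lemma}

\begin{proof}
Write each element of $E\setminus P$ as $aga'$, with $a,a'\in P$ and $g$ a $B$-bordered element. Since $C$ has infinite index in $A$, some $u\in A$ satisfies $ua\notin C$ and $a'u^{-1}\notin C$ for all of these finitely many $a,a'$. After conjugation by $u$, every element of $E$ is $P$-bordered or lies in $C$. After a further conjugation by $z$, every element is $B$-bordered or lies in $C$. Conjugation by $x_1$ now makes all of them $P$-bordered, because $C\cap x_1Cx_1=\{1\}$. A last conjugation by $z$ makes them $B$-bordered.
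\end{proof}

\begin{coro}\label{cor:meets}
Every non-trivial normal subgroup of $W$ meets $\Br$ non-trivially.
\end{coro}

\begin{proof}
Any two non-trivial normal subgroups of $W$ contain $B$-bordered elements $g$ and $g'$, respectively. Both subgroups contain the commutator
\[
g^{-1}\,x_1\,g'^{-1}\,x_1\,g\,x_1\,g'\,x_1,
\]
which is written in normal form and so is non-trivial. A finite intersection of non-trivial normal subgroups is therefore non-trivial. Apply this to the given subgroup and the kernels of the $\pi_J$ with $J\subsetneq I$.
\end{proof}

We can now define the relators. By Corollary~\ref{cor:meets}, choose $1\neq h\in K\cap\Br$. Write $S=\langle s_1,s_2\rangle$ with $s_1,s_2\neq1$, and let $w\in W$ be given by Lemma~\ref{lem:bordered} for the set $\{h,k,s_1,s_2\}$. Put
\begin{align*}
f_1&=ws_1w^{-1},& f_2&=ws_2w^{-1},& f_3&=wkw^{-1},\\
g_1&=whw^{-1},& g_2&=whw^{-1},& g_3&=ws_1w^{-1}.
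\end{align*}
The elements $g_1=g_2$ are non-trivial and Brunnian, and $g_3\notin W$. Lemma~\ref{lem:avoidance} therefore gives
\begin{equation}\label{eq:block}
g_t^{\pm1}\notin CVC\qquad(t=1,2,3).
\end{equation}

Let $\ell$ be an integer larger than all the lengths $|f_t|$ and $|g_t|$. Among the involutions of Lemma~\ref{lem:markers}, choose two, $x$ and $y$, such that no syllable of any $f_t$ or $g_t$ lies in $CxC\cup CyC$. Choose an integer $L\geq5$ so large that $D:=25\ell L+1$ satisfies $6D<L^2$. For $t=1,2,3$, set $X_t=xg_txg_t$ and $Y_t=yg_tyg_t$, and let
\[
R_t=(xf_txg_t)\,Y_t^{\,tL+1}\,X_t\,Y_t^{\,tL+2}\,X_t\cdots X_t\,Y_t^{\,tL+L}.
\]
As $f_t$ and $g_t$ are $B$-bordered, substituting their normal forms gives a normal form of $R_t$. So $R_t$ is cyclically reduced and $|R_t|>L^2>6D$.

\begin{lemma}\label{lem:pieces}
The elements $R_1,R_2,R_3$ and the integer $D$ satisfy the hypotheses of Theorem~\ref{thm:greendlinger}.
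\end{lemma}

\begin{proof}
Label each ordered pair $(ge,g'e)$ of adjacent edges of the Bass--Serre tree by the double coset $Cg^{-1}g'C$. This labelling is $G$-invariant. Call the labels $CxC$ and $CyC$ \emph{markers}. As $x$ and $y$ are involutions, a marker does not change when the pair is reversed.

Along the axis of $R_t$ one reads, periodically, the double cosets of the syllables of $R_t$. Any $\ell$ consecutive labels include a marker, and one period of the sequence of markers is
\[
x^2\,y^{2(tL+1)}\,x^2\,y^{2(tL+2)}\cdots x^2\,y^{2(tL+L)} .
\]
Taken over all three values of $t$, the $3L$ runs of $y$'s have pairwise different lengths, each at most $8L$. Any $24L+5\leq25L$ consecutive markers contain two successive complete runs of $y$'s, together with the $x$'s that bound them. Consequently, $D-1$ consecutive labels read along the axis of $R_t^{\varepsilon}$, in the direction of translation, determine $t$, the sign $\varepsilon$, and their own position on the axis up to a power of $R_t$.

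Now suppose that $r,r'\in\RR$ have normal forms that both begin with $y_1\cdots y_D$. The path $\sigma$ with edges $y_1\cdots y_je$, for $1\leq j\leq D$, lies on both axes and follows both directions of translation. By the previous paragraph, we can write $r=pR_t^{\varepsilon}p^{-1}$ and $r'=p'R_t^{\varepsilon}p'^{-1}$ with the same $t$ and $\varepsilon$, and the paths $p^{-1}\sigma$ and $p'^{-1}\sigma$ differ by a power of $R_t$. After multiplying $p'$ on the right by a power of $R_t$, the element $p'p^{-1}$ fixes every edge of $\sigma$. Two adjacent edges of $\sigma$ carry the label $CxC$, and their common stabilizer is conjugate to $C\cap xCx=\{1\}$. Hence $p=p'$ and $r=r'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filling}]
Let $\widehat N$ be the normal closure of $\{R_1,R_2,R_3\}$ in $G$, and put $N=K\cap\widehat N$. This is a normal subgroup of $W$.

(1) Let $1\neq u\in\widehat N$. By Lemma~\ref{lem:pieces} and Theorem~\ref{thm:greendlinger}, a normal form of $u$ contains more than $3D$ consecutive syllables of a cyclically reduced conjugate of some $R_t^{\pm1}$. These include at least two complete blocks lying between successive markers, and at most one such block comes from $f_t$. So some consecutive syllables of $u$, not including the first, have their product in $Cg_t^{\pm1}C$. By \eqref{eq:normal-forms}, this holds for every normal form of $u$. In particular $u\notin P$.

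Suppose that $u=av$ with $a\in A$ and $v\in V$. Write $v=v_0zv_1\cdots zv_m$, with $v_i\in\langle r_1,\dots,r_{n-2}\rangle$ and $m$ minimal. Then $m\geq1$, and $v_1,\dots,v_{m-1}\notin C$ because $z$ centralizes $C$. The expression
\[
u=(av_0)\,z\,v_1\cdots z\,v_m
\]
becomes a normal form once $av_0$ and $v_m$, if they lie in $C$, are absorbed in the neighbouring $z$. All its syllables after the first lie in $V$. Hence $Cg_t^{\pm1}C$ meets $V$, which contradicts \eqref{eq:block}.

Thus $N\cap AV=\{1\}$. It follows that $A$ and $V$ embed in $W/N$, and that their images meet in the image of $A\cap V=\langle r_1,\dots,r_{n-2}\rangle$. By Proposition~\ref{prop:criteria}(1), $N$ is polytopal.

(2) The map $K\to G/\widehat N$ identifies $K/N$ with the image $\overline K$ of $K$, compatibly with conjugation by $W$. The group $S\leq P$ embeds in $G/\widehat N$, by the first paragraph of (1). Each $R_t$ is the product of $xf_tx$ and of $W$-conjugates of $g_t$. So the image of $f_t$ lies in the subgroup generated by the images of the $W$-conjugates of $g_t$. For $t=1,2$, this shows that the image of $S$ lies in $\overline K$. For $t=3$, it shows that the image of $k$ is a product of $W$-conjugates of elements of the image of $S$.
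\end{proof}

\section{Finding finite minimal covers}\label{sec:finite}

Throughout this section, $M=W/K$ is a finite sggi. We prove the following theorem.

\begin{thm}\label{thm:finite}
For infinitely many $m$ there is a polytopal normal subgroup $N\leq K$ with $K/N\cong\Alt(m)$. If $M$ is not a string C-group, then these groups $W/N$ are finite minimal covers of $M$.
\end{thm}

As in \cite{MS}, we mix $M$ with a string C-group whose facet subgroup covers that of $M$. The new requirement is that this string C-group be simple. Here the deletions are used twice. They are defined globally on the facet subgroup, and the deletion of $r_{n-1}$ is then realised on only a part of a permutation representation.

For $0\leq j\leq n-1$, put $W^j=\langle r_0,\dots,r_j\rangle$. An sggi $F=\langle\rho_0,\dots,\rho_j\rangle$, viewed as a quotient of $W^j$, is \emph{retractive} if every deletion $\pi_J$ induces an endomorphism of $F$. Groups with such retractions appear in \cite{JS,ABO}. A retractive sggi is a string C-group, since $g\in F_J\cap F_{J'}$ gives $g=\pi_J(g)\in F_{J\cap J'}$.

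We call $F$ \emph{admissible} if it is finite and retractive, if it covers $M_{\{0,\dots,j\}}$, and if $\langle\rho_0,\dots,\rho_{j-1}\rangle$ contains no non-trivial normal subgroup of $F$. The group $W^0$, of order two, is admissible.

\begin{lemma}\label{lem:tower}
Let $F$ be an admissible quotient of $W^j$, with $j\leq n-2$, and let $\nu\geq1$ be an integer. There is an admissible quotient $\Gamma$ of $W^{j+1}$ such that
\begin{enumerate}
\item the subgroup $\langle\rho_0,\dots,\rho_j\rangle$ of $\Gamma$ is $F$;
\item $F$ has at least two regular orbits on the set $F\backslash\Gamma$ of right cosets;
\item $\langle\rho_1,\dots,\rho_{j+1}\rangle$ has index at least $\nu$ in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the quotient of $W^{j+1}$ by the normal closure of the kernel of $W^j\to F$. The deletions induce endomorphisms of $U$, and $U$ covers $M_{\{0,\dots,j+1\}}$. With $F'=\langle\rho_0,\dots,\rho_{j-1}\rangle$ and $t=\rho_{j+1}$, we have
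\[
U=F\ast_{F'}\bigl(F'\times\langle t\rangle\bigr)=T\rtimes F,\qquad T=\langle t_1\rangle\ast\cdots\ast\langle t_s\rangle .
\]
Here $t_1,\dots,t_s$ are the $F$-conjugates of $t$, which $F$ permutes as it permutes the cosets of $F'$. This action is faithful by admissibility, and $s\geq2$.

Put $d=t_1\cdots t_s$ and let $a\geq1$. Suppose that $f\in F$ and $d^afd^{-a}\in F$. Deleting $t$ shows that $d^afd^{-a}=f$. So $f$ centralizes the reduced word $d^a$ of $T$, hence fixes every $t_i$, and $f=1$. Also, the elements of $T\cap FdF$ are the $F$-conjugates of $d$, and these have length $s$ in $T$. We obtain
\begin{equation}\label{eq:inequalities}
\begin{gathered}
F\cap d^{-1}Fd=F\cap d^{-2}Fd^2=\{1\},\qquad d^2\notin FdF,\\
d^{-a}\rho_0d^a\neq d^{-b}\rho_0d^b\quad(1\leq a<b\leq\nu).
\end{gathered}
\end{equation}

Since $F$ is finite, these are finitely many inequalities. The group $U$ is virtually free, hence residually finite. So it has a normal subgroup $H$ of finite index such that $U/H$ covers $M_{\{0,\dots,j+1\}}$, such that $F$ embeds in $U/H$, and such that \eqref{eq:inequalities} holds in $U/H$. The subgroup
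\[
H^\circ=\bigcap_{J\subseteq\{0,\dots,j+1\}}\pi_J^{-1}(H)\leq H
\]
is normal, has finite index, and is preserved by every deletion. Thus $\Gamma=U/H^\circ$ is finite and retractive, and it inherits the three properties of $U/H$. In particular (1) holds.

By \eqref{eq:inequalities}, the cosets $Fd$ and $Fd^2$ lie in different regular $F$-orbits. This proves (2). It also shows that $F$ contains no non-trivial normal subgroup of $\Gamma$, so $\Gamma$ is admissible. Finally, the index in (3) is the order of the kernel of the map that deletes $\rho_0$, and this kernel contains the $\nu$ conjugates of $\rho_0$ listed in \eqref{eq:inequalities}.
\end{proof}

The next construction is a variant of Schulte's extension~\cite{Schulte83}, in which the new generator is a transposition exchanging a facet with an additional point. We double the set and join the two halves, so that all generators become even.

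\begin{prop}\label{prop:alternating}
For infinitely many $m$ there is a polytopal $N_1\trianglelefteq W$ with $W/N_1\cong\Alt(m)$ and $N_1\cap W^{n-2}\leq K$.
\end{prop}

\begin{proof}
Starting from $W^0$ and using Lemma~\ref{lem:tower} repeatedly, we find an admissible quotient $F$ of $W^{n-3}$, which we fix. Let $\nu>2|F|(2|F|+1)$, and let $\Gamma$ be the quotient of $W^{n-2}$ that the lemma provides for $F$ and $\nu$. The group $\Gamma$ acts faithfully on $O=F\backslash\Gamma$, and $|O|\geq\nu/|F|$. Let $o\in O$ be the trivial coset, and let $p,p'\in O$ lie in different regular $F$-orbits.

Put $\Omega=(O\cup\{\infty\})\times\{1,2\}$ and $m=|\Omega|$, and write $q_i$ for the point $(q,i)$. Let $\Gamma$ act on the first coordinate, fixing $\infty$. The product of disjoint transpositions
\[
\rho_{n-1}=(o_1\ \infty_1)(o_2\ \infty_2)\prod_{f\in F}\bigl((pf)_1\ \ (p'f)_2\bigr)
\]
commutes with $F$. Hence $G=\langle\Gamma,\rho_{n-1}\rangle$ is an sggi of rank $n$, say $G=W/N_1$. As $\Gamma$ covers $M_{\{0,\dots,n-2\}}$, we have $N_1\cap W^{n-2}\leq K$.

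We first show that $G=\Alt(m)$ when $\nu$ is large. The elements of $\Gamma$ are even because they act in the same way on both halves of $\Omega$, and $\rho_{n-1}$ is even because $|F|$ is even. The group $G$ is clearly transitive. Let $\mathcal B$ be a block that properly contains $\{\infty_1\}$. It is a union of $\Gamma$-orbits. If it meets $O\times\{1,2\}$, then it contains $p'_1$ or $p_2$. Both points are fixed by $\rho_{n-1}$, so $\mathcal B$ is $G$-invariant and equals $\Omega$. Otherwise $\mathcal B=\{\infty_1,\infty_2\}$. Then $\{o_1,o_2\}$ and $\{p_1,p_2\}$ are blocks too, which is impossible because $\rho_{n-1}$ maps the latter to $\{p'_2,p_2\}$. So $G$ is primitive. The involution $\rho_{n-1}$ moves $2|F|+4$ points, while $m$ tends to infinity with $\nu$. Theorem~\ref{thm:jordan} now applies.

It remains to show that $G$ is a string C-group. Put $\Lambda=\langle\rho_1,\dots,\rho_{n-2}\rangle$, and let $\Sigma\subseteq O$ be the union of the $\Lambda$-orbits that meet $\{o\}\cup pF\cup p'F$. Then
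\[
|\Sigma|\leq(2|F|+1)\,|\Lambda|\leq(2|F|+1)\,\frac{|F|\,|O|}{\nu}<\frac{|O|}{2}.
\]
Fewer than half of the elements of $\Gamma$ send $o$ into $\Sigma$, and the same holds for $p$. So some $\gamma\in\Gamma$ satisfies $o\gamma,p\gamma\notin\Sigma$. Only the identity of $\Gamma$ fixes both of these points.

Let $1\leq i\leq n-1$ and $g\in\Gamma\cap\langle\rho_i,\dots,\rho_{n-1}\rangle$. Write $g$ as a word in $\rho_i,\dots,\rho_{n-1}$, and delete every $\rho_{n-1}$ to obtain an element $g'\in\langle\rho_i,\dots,\rho_{n-2}\rangle$. The set $(O\setminus\Sigma)\times\{1\}$ is $\Lambda$-invariant and is fixed pointwise by $\rho_{n-1}$, so $g$ and $g'$ agree on it. Both lie in $\Gamma$, and therefore $g=g'$. Since $\Gamma$ is a string C-group, Proposition~\ref{prop:criteria}(2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take $N_1$ as in Proposition~\ref{prop:alternating}, with $m\geq5$ and $|\Alt(m)|>|M|$, and put $N=K\cap N_1$. Since $N_1\cap W^{n-2}\leq N$, the covering $W/N\to W/N_1$ is injective on the image of $W^{n-2}$. So $N$ is polytopal by Proposition~\ref{prop:criteria}(3).

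The group $K/N\cong KN_1/N_1$ is a normal subgroup of $\Alt(m)$ of index at most $|M|$, so it is all of $\Alt(m)$. As this group is simple, no normal subgroup of $W$ lies strictly between $N$ and $K$. If $K$ is not polytopal, then $W/N$ is a minimal cover of $M$, of order $|M|\,m!/2$.
\end{proof}

\section{A convex example}\label{sec:convex}

We end with a polytope whose monodromy group contains permutations of very small support.

Start with a pyramid with apex $v$ over a heptagon $a_1\cdots a_7$, and let $T_i$ be the face $va_ia_{i+1}$. Cut off the vertex $a_2$, and then cut off the new neighbour of $v$. Likewise cut off $a_3$, and then, twice in succession, cut off the new neighbour of $v$. Call the resulting convex $3$-polytope $Q$. Its faces $T_1$, $T_2$, $T_3$ and its base now have $5$, $8$, $6$ and $9$ sides, and all other faces have $3$ or $4$ sides. The vertex $v$ has degree $7$, and all other vertices have degree $3$.

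Next take the $4$-dimensional pyramid over $Q$, with apex $u_0$. The edge $vu_0$ lies in seven facets, and every other edge lies in three. To \emph{stack} on a tetrahedral facet is to add a vertex just beyond it. This adds one to the number of facets around each of its six edges, and each new edge lies in three facets. Stack successively on
\[
va_5a_6u_0,\qquad va_5a_6u_1,\qquad va_5u_1u_2,\qquad va_5u_2u_3,
\]
where $u_i$ is the vertex added at the $i$-th step. The resulting convex $4$-polytope $\PP$ still has $Q$ as a facet, and it has the following properties.
\begin{itemize}
\item Every $2$-face other than the pentagon $T_1$ and the octagon $T_2$ has $3$, $4$, $6$ or $9$ sides.
\item The degree of a vertex in a facet is $3$, $4$, $5$, $6$, $8$ or $9$, except that $v$ has degree $7$ in $Q$.
\item The edge $va_5$ lies in $7$ facets, and every other edge lies in $3$, $4$, $5$ or $8$.
\end{itemize}

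\begin{thm}\label{thm:convex}
The group $\Mon(\PP)=\langle\rho_0,\rho_1,\rho_2,\rho_3\rangle$ is not a string C-group. Consequently $\PP$ has infinitely many finite minimal regular covers and $2^{\aleph_0}$ infinite ones.
\end{thm}

\begin{proof}
Words of even length preserve the two orientation classes of flags. Let $\Delta$ be the set of the $14$ flags that contain $v$ and $Q$, and let $\Delta^+$ and $\Delta^-$ be its intersections with these classes. By the properties above, $\tau=(\rho_1\rho_2)^{360}$ has support $\Delta$ and is a $7$-cycle on each of $\Delta^\pm$. Similarly, the supports of
\[
(\rho_0\rho_1)^{72},\qquad(\rho_0\rho_1)^{180},\qquad(\rho_2\rho_3)^{120}
\]
consist of the flags that contain $T_1$, $T_2$ and $va_5$, respectively. They meet $\Delta$ in pairs $\{\Phi,\Phi^1\}$, $\{\Psi,\Psi^1\}$ and $\{\Xi,\Xi^2\}$, where we take $\Phi,\Psi,\Xi\in\Delta^+$.

For $\Theta\in\Delta$, let $\gamma(\Theta)$ be the $3$-cycle $(\Theta\ \,\Theta\tau^2)(\Theta\tau\ \,\Theta\tau^2)$. Let $\sigma$ be one of the three permutations above, and restrict everything to one orientation class. There the supports of $\sigma$ and $\tau$ share a single flag $\Theta$, and $\Theta\sigma\notin\Delta$. Hence
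\[
c:=(\tau^{\sigma})^{-1}\tau=(\Theta\ \,\Theta\sigma)(\Theta\tau\ \,\Theta\sigma).
\]
The permutation $c^{\tau^2}$ fixes $\Theta$ and $\Theta\tau$ and sends $\Theta\sigma$ to $\Theta\tau^2$. It therefore conjugates $c$ to $\gamma(\Theta)$. Applying this in both classes at once, we find
\[
\gamma(\Phi)\gamma(\Phi^1),\ \gamma(\Psi)\gamma(\Psi^1)\in\langle\rho_0,\rho_1,\rho_2\rangle,
\qquad
\gamma(\Xi)\gamma(\Xi^2)\in\langle\rho_1,\rho_2,\rho_3\rangle .
\]

Let $H\leq\Alt(\Delta^+)\times\Alt(\Delta^-)$ be generated by $\tau$ and the first two of these elements. It projects onto each factor, since $\Alt(7)$ is generated by the $3$-cycles on consecutive points of a $7$-cycle. We have $\Psi=\Phi\tau^a$ with $7\nmid a$, and $\Psi^1=\Phi^1\tau^{-a}$ because $\rho_1$ inverts $\tau$. Conjugating $\gamma(\Psi)\gamma(\Psi^1)$ by $\tau^{-a}$ gives $\gamma(\Phi)\gamma(\Phi^1\tau^{-2a})$. This agrees with $\gamma(\Phi)\gamma(\Phi^1)$ on $\Delta^+$ but not on $\Delta^-$. As $\Alt(7)$ is simple, $H$ is the whole product.

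It follows that $\gamma(\Xi)\gamma(\Xi^2)$ lies in $\langle\rho_0,\rho_1,\rho_2\rangle\cap\langle\rho_1,\rho_2,\rho_3\rangle$. It moves exactly six flags of $\Delta$. But $\Delta$ is the flag set of a heptagon, so an element of $\langle\rho_1,\rho_2\rangle$ moves either all of these flags or none. The intersection property therefore fails. The last sentence of the statement follows from Theorem~\ref{thm:main}, as only countably many covers are finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARP} P.~McMullen and E.~Schulte, \emph{Abstract Regular Polytopes}, Encyclopedia Math. Appl. 92, Cambridge University Press, 2002.

\bibitem{Hartley} M.~I. Hartley, ``All polytopes are quotients, and isomorphic polytopes are quotients by conjugate subgroups,'' \emph{Discrete Comput. Geom.} 21 (1999), 289--298.

\bibitem{Mixing} B.~Monson, D.~Pellicer and G.~Williams, ``Mixing and monodromy of abstract polytopes,'' \emph{Trans. Amer. Math. Soc.} 366 (2014), 2651--2681.

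\bibitem{Tomotope} B.~Monson, D.~Pellicer and G.~Williams, ``The tomotope,'' \emph{Ars Math. Contemp.} 5 (2012), 355--370.

\bibitem{MS} B.~Monson and E.~Schulte, ``Finite polytopes have finite regular covers,'' \emph{J. Algebraic Combin.} 40 (2014), 75--82.

\bibitem{CP} G.~Cunningham and D.~Pellicer, ``Open problems on $k$-orbit polytopes,'' \emph{Discrete Math.} 341 (2018), 1645--1661. Numbering as in arXiv:1608.07993.

\bibitem{PT} C.~A. Piedade and P.~Tranchida, ``Two-orbit right-angled polytopes and hypertopes,'' arXiv:2610.13817, 2026.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Schupp76} P.~E. Schupp, ``Embeddings into simple groups,'' \emph{J. London Math. Soc. (2)} 13 (1976), 90--94.

\bibitem{Neumann} B.~H. Neumann, ``Some remarks on infinite groups,'' \emph{J. London Math. Soc.} 12 (1937), 120--127.

\bibitem{DM} J.~D. Dixon and B.~Mortimer, \emph{Permutation Groups}, Grad. Texts in Math. 163, Springer, 1996.

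\bibitem{Schupp71} P.~E. Schupp, ``Small cancellation theory over free products with amalgamation,'' \emph{Math. Ann.} 193 (1971), 255--264.

\bibitem{JS} T.~Januszkiewicz and J.~\'Swi\k{a}tkowski, ``Hyperbolic Coxeter groups of large dimension,'' \emph{Comment. Math. Helv.} 78 (2003), 555--583.

\bibitem{ABO} K.~Auinger, J.~Bitterlich and M.~Otto, ``Finite approximation of free groups I: the $F$-inverse cover problem,'' arXiv:2208.03273.

\bibitem{Schulte83} E.~Schulte, ``On arranging regular incidence-complexes as faces of higher-dimensional ones,'' \emph{European J. Combin.} 4 (1983), 375--384.

\end{thebibliography}

\end{document}
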